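\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\ah}{{\mathfrak a}}
\newcommand{\ce}{{\mathfrak c}}
\newcommand{\de}{{\mathfrak d}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\ka}{{\mathfrak k}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\bbk}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CSS}{{\sf CSS}}
\newcommand{\md}{/\!\!/}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\trdeg}{trdeg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

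\begin{document}
\title{Degenerated isotropy representations via reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two commuting involutions of a semisimple group determine a degeneration of the
isotropy representation of the first one. Panyushev proved that its algebra of
invariants is polynomial under two assumptions, one on a Cartan subspace and one on
a nilpotent element. We give a short proof of this theorem that uses only the first
assumption. We also give short proofs of his accompanying results on Cartan
subspaces, generic stabilisers, and fields of invariants.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero.
Fix a connected semisimple group $G$ and two different commuting involutions
$\sigma_1,\sigma_2$ of $G$. Then $\g=\Lie(G)$ has the \emph{quaternionic decomposition}
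\[
  \g=\g_{00}\oplus\g_{01}\oplus\g_{10}\oplus\g_{11},
\]
where $\sigma_1$ and $\sigma_2$ act on $\g_{ij}$ by $(-1)^i$ and $(-1)^j$. Put
$\g_{i\star}=\g_{i0}\oplus\g_{i1}$, and let $G_{0\star}$, $G_{00}$ be the connected
subgroups with Lie algebras $\g_{0\star}$, $\g_{00}$.

In \cite{P}, Panyushev studied the following degeneration of the isotropy
representation $(G_{0\star}:\g_{1\star})$. Let $N$ be the vector group $\g_{01}$. The
group $K=G_{00}\ltimes N$ acts on $V=\g_{10}\oplus\g_{11}$. Here $G_{00}$ acts as it
does on $\g$, and $u\in N$ acts by
\[
  (x,y)\mapsto (x,\,y+[u,x]),\qquad x\in\g_{10},\ y\in\g_{11}.
\]
For a nonzero homogeneous $F\in\bbk[V]$, let $F^\bullet$ be its nonzero component of
lowest degree in $y$.

The main theorem on invariants in \cite{P} is Theorem~5.4. It assumes that a Cartan
subspace $\ce$ of $\g_{10}$ contains $G_{0\star}$-regular elements of $\g_{1\star}$.
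Let $k$ be the codimension of $\ce$ in a Cartan subspace of $\g_{1\star}$. One can
then choose basic invariants of $(G_{0\star}:\g_{1\star})$ so that $k$ of them,
$F_1,\dots,F_k$, vanish on $\g_{10}$. The theorem says:
\begin{itemize}
\item The coordinates on $\g_{10}$ and $F_1^\bullet,\dots,F_k^\bullet$ generate the
field $\bbk(V)^N$.
\item If, in addition, $dF_1,\dots,dF_k$ are linearly independent at a
$G_{00}$-regular nilpotent element of $\g_{10}$, then $\bbk[V]^N$ and $\bbk[V]^K$ are
the polynomial rings in $F_1^\bullet,\dots,F_k^\bullet$ over $\bbk[\g_{10}]$ and
$\bbk[\g_{10}]^{G_{00}}$, respectively.
\end{itemize}
In \cite{P}, the $F_i$ come from Springer's theory of regular elements of reflection
groups, as equations of the variety $\overline{G_{0\star}{\cdot}\g_{10}}$. The proof
then uses closedness of unipotent orbits, Igusa's lemma, a codimension estimate for
the $G_{00}$-singular set, and a deformation to the nilpotent element. In
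applications, the nilpotent hypothesis is checked case by case. A later criterion of
Panyushev and Yakimova for semi-direct products \cite[Theorem~3.3]{PY} also rests on
Igusa's lemma, and it assumes a codimension-two condition and an identity for degrees.

We prove all the above conclusions without these tools and \emph{without the nilpotent
hypothesis} (Theorem~\ref{thm:main}). The $F_i$ can be taken to be the basic
invariants that are odd under $\sigma_2$. Linear algebra over $\bbk(\g_{10})$ gives
the invariants up to denominators. A denominator can occur only if $dF_1,\dots,dF_k$
are dependent along a hypersurface in $\g_{10}$. The new step,
Proposition~\ref{prop:key}, rules this out: such a hypersurface would meet a certain
affine plane in an isolated point. The whole proof is in Section~\ref{sect4}, and it
uses only the classical facts recalled in Section~\ref{sect1}.

Sections~\ref{sect2} and~\ref{sect3} are not needed for the main theorem. They treat
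the other principal results of \cite{P}: the two theorems on coincidence of Cartan
subspaces, and the theorem on generic stabilisers and rational invariants.

We use the following notation.

-- \ $\kappa$ is the Killing form of $\g$, and \CSS\ stands for `Cartan subspace'.

-- \ $\g^x$ and $\z_\g(\h)$ are the centralisers of an element $x$ and of a subspace $\h$.

-- \ If $\q$ is a subspace of $\g$, then $\q_{ij}=\q\cap\g_{ij}$.

\section{Generalities on symmetric pairs}
\label{sect1}

\noindent
Let $\q=\q_0\oplus\q_1$ be a reductive algebraic subalgebra of $\g$, graded by an
involution $\sigma$ of $G$, and let $Q_0$ be the connected subgroup with Lie algebra
$\q_0$. A \CSS\ is a maximal commutative subspace $\h\subset\q_1$ of semisimple
elements. An element of $\q_1$ is \emph{regular} if its $Q_0$-orbit has maximal
dimension. The following facts are classical, see \cite{KR} and \cite{He}.

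\begin{itemize}
\item[(S1)] All \CSS\ are $Q_0$-conjugate, and $Q_0{\cdot}\h$ is dense in $\q_1$. A
commutative subspace of semisimple elements of $\q_1$ is a \CSS\ if and only if it is
its own centraliser in $\q_1$.

\item[(S2)] The nonzero weights of $\h$ in $\q$ form a root system, possibly
non-reduced. If $W$ is its Weyl group, then restriction gives
$\bbk[\q_1]^{Q_0}\simeq\bbk[\h]^W$. This algebra is freely generated by $\dim\h$
homogeneous \emph{basic invariants}, and $\bbk[\q_1]$ is a free module over it. The
stabiliser $W_s$ of $s\in\h$ is generated by the reflections in the roots that vanish
at $s$.

\item[(S3)] An element $x\in\q_1$ is regular if and only if
$\dim\q^x=\dim\z_\q(\h)$. The differentials of the basic invariants are linearly
independent at every regular element.

\item[(S4)] For each root $\lambda$, there is an $\tri$-triple $\{e,h,f\}\subset\q$
such that $h\in\h$, the vectors $e,f$ have weights $\lambda,-\lambda$, and
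$e+f\in\q_1$. (Take $e$ of weight $\lambda$ with $\kappa(e,\sigma e)\ne0$, put
$f=-\sigma e$, and rescale.)
\end{itemize}

We fix the following subspaces, as in \cite[Corollary~4.12]{P} and
\cite[Section~3]{P2}. Let $\ce\subset\g_{10}$ be a \CSS\ for $\g_{00}\oplus\g_{10}$,
and put $\el=\z_\g(\ce)$. Then $\el_{10}=\ce$. Let $\ah\subset\el_{11}$ be a \CSS\ for
$\el_{00}\oplus\el_{11}$. By (S1),
\[
   \de=\ce\oplus\ah
\]
is a \CSS\ of $\g_{1\star}$. Put $m=\dim\de$, $k=\dim\ah$, and
$A=\bbk[\g_{1\star}]^{G_{0\star}}$. From now on, $\Phi$ is the root system of $\de$ in
$\g$ and $W$ is its Weyl group. The involution $\sigma_2$ equals $1$ on $\ce$ and $-1$
on $\ah$, so it acts on $\Phi$.

\section{Coincidences of Cartan subspaces}
\label{sect2}

\noindent
Put $\sigma_3=\sigma_1\sigma_2$. A torus is $\sigma_1$-\emph{anisotropic} if
$\sigma_1$ acts on it by inversion. The Lie algebra of a maximal such torus is a
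\CSS\ of $\g_{1\star}$. By \cite[Prop.~6.3]{Ri}, every semisimple element of the form
$g\sigma_1(g)^{-1}$ lies in such a torus. This fact is used in \cite[Prop.~2.5]{P} for
another purpose.

\begin{thm}[{\cite[Theorems~3.3 and~3.7]{P}}]\label{thm:css}
\leavevmode
\begin{itemize}
\item[\sf (i)] If $\g_{1\star}$ contains a Cartan subalgebra of $\g$, then every
\CSS\ of $\g_{1j}$ is a \CSS\ of $\g_{1j}\oplus\g_{01}$, for $j=0,1$.
\item[\sf (ii)] If $\sigma_1$ and $\sigma_2$ are conjugate under $\Int(G)$, then every
\CSS\ of $\g_{11}$ is a \CSS\ of both $\g_{10}\oplus\g_{11}$ and $\g_{01}\oplus\g_{11}$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Here $\de$ is a Cartan subalgebra, so it is its own normaliser. Since
$[\el_{01},\de]=[\el_{01},\ah]\subset\el_{10}\subset\de$, we get
$\el_{01}\subset\de\cap\g_{01}=0$. By (S1), this settles the case $j=0$. For $j=1$,
exchange $\sigma_2$ and $\sigma_3$.

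(ii) If $\sigma_2=\Int(g)\sigma_1\Int(g)^{-1}$, then $\sigma_3=\Int(t)$ with
$t=g\sigma_1(g)^{-1}$. As $t^2$ is central, $t$ is semisimple and lies in a maximal
$\sigma_1$-anisotropic torus $C$. Thus $\Lie(C)$ is a \CSS\ of $\g_{1\star}$ contained
in $\g_{1\star}\cap\g^{\sigma_3}=\g_{11}$. It is then a \CSS\ of $\g_{11}$, and all
others are $G_{00}$-conjugate to it. For the second space, exchange $\sigma_1$ and
$\sigma_2$.
\end{proof}

\section{Generic stabilisers and rational invariants}
\label{sect3}

\noindent
Let $\de^\circ$ be the set of pairs $(\xi,\eta)\in\ce\oplus\ah$ such that $\g^\xi=\el$
and $\eta$ is regular for $\el_{00}\oplus\el_{11}$. It is open and dense in $\de$. The
computation of the stabiliser below is the one in \cite{P}. The proofs of (ii) and
(iii) are different, and they avoid the theorems of Rosenlicht and Luna used there.

\begin{thm}[{\cite[Theorem~4.10 and Corollary~4.12]{P}}]\label{thm:gs}
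For any quaternionic decomposition:
\begin{itemize}
\item[\sf (i)] $K{\cdot}\de^\circ$ is open in $V$, and every point of $\de^\circ$ has
stabiliser $\z_\g(\de)_{00}\ltimes\el_{01}$ in $\ka=\Lie(K)$. Hence this subalgebra is
a generic stabiliser.
\item[\sf (ii)] $\trdeg\bbk(V)^K=\dim\ce+\dim\ah=\dim\g_{1\star}\md G_{0\star}$.
\item[\sf (iii)] Every element of\/ $\bbk(V)^K$ is a ratio of elements of\/ $\bbk[V]^K$.
\end{itemize}
\end{thm}

\begin{proof}
(i) An element $(u_0,u_1)\in\g_{00}\oplus\g_{01}=\ka$ sends $v=(\xi,\eta)\in\de^\circ$
to $([u_0,\xi],\,[u_0,\eta]+[u_1,\xi])$. Since $\xi$ and $\eta$ are semisimple,
\[
  \g_{10}=\ce\oplus[\g_{00},\xi],\qquad
  \g_{11}=\ah\oplus[\el_{00},\eta]\oplus[\g_{01},\xi].
\]
So $(u_0,u_1)$ kills $v$ if and only if $u_0\in\el_{00}^\eta=\z_\g(\de)_{00}$ and
$u_1\in\el_{01}$. The same decompositions give $\ka{\cdot}v+\de=V$. Thus
$K\times\de^\circ\to V$ is smooth, and its image is open.

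(ii) By (i), restriction embeds $\bbk(V)^K$ in $\bbk(\de)$. It therefore suffices to
find $m$ algebraically independent elements of $\bbk[V]^K$.

If $F\in A$ is homogeneous, then $F^\bullet$ is $K$-invariant, as observed in
\cite[Prop.~4.13]{P}. Indeed, it is clearly $G_{00}$-invariant. For $u\in\g_{01}$, we
have $\exp(t\ad u)(x+ty)=x_t+ty_t$, where $x_t\in\g_{10}[[t]]$ and
$y_t\in\g_{11}[[t]]$ have constant terms $x$ and $y+[u,x]$. Now compare the lowest
powers of $t$ in $F(x_t+ty_t)=F(x+ty)$.

Order the monomials in the coordinates of $x$ and $y$ by total degree, then by degree
in $x$, and then lexicographically. Then $F$ and $F^\bullet$ have the same leading
monomial. The space $A_{\le n}$ of invariants of degree at most $n$ has
$\dim A_{\le n}$ different leading monomials, and this number grows like $n^m$. So the
leading exponent vectors of $A$ do not lie in a subspace of dimension less than $m$.
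Choose $m$ homogeneous invariants $F$ with linearly independent leading exponent
vectors. The corresponding $F^\bullet$ are algebraically independent.

(iii) By the proof of (ii), any $r\in\bbk(V)^K$ is a root of a nonzero polynomial over
$\bbk[V]^K$. If $b$ is its leading coefficient, then $br$ is integral over $\bbk[V]$.
Hence $br\in\bbk[V]^K$.
\end{proof}

\section{Polynomial invariants of degenerated isotropy representations}
\label{sect4}

\noindent
In this section, `regular' always refers to $(G_{0\star}:\g_{1\star})$. We assume
condition (5.1) of \cite{P}:
\begin{equation}\label{eq:R}
  \z_\g(\ce)\cap\g_{1\star}\ \text{ is a \CSS\ of }\ \g_{1\star}.
\end{equation}
This \CSS\ must be $\de$. Equivalently, no root in $\Phi$ vanishes identically on
$\ce$; that is, $\ce$ contains regular elements.

For $F\in A$, let $\nabla F:\g_{1\star}\to\g_{1\star}$ be the gradient with respect to
$\kappa$. The invariance of $F$ says that
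\begin{equation}\label{eq:inv}
  \kappa(\nabla F(x),[\g_{0\star},x])=0,\qquad\text{that is,}\qquad [x,\nabla F(x)]=0.
\end{equation}
Hence $\nabla F(x)\in\de$ for regular $x\in\de$, and so for all $x\in\de$. Thus, on
$\de$, the map $\nabla F$ is the gradient of $F|_\de$.

Let $I\subset A$ be the ideal of invariants that vanish on $\g_{10}$. If $F\in I$ and
$x\in\g_{10}$, then $\nabla F(x)$ is orthogonal to $\g_{10}$, so it lies in $\g_{11}$.
Call a system of basic invariants $F_1,\dots,F_m\in A$ \emph{adapted} if
$F_1,\dots,F_k\in I$. The systems used in \cite[Theorem~5.4]{P} are adapted, since
their first $k$ members vanish on $G_{0\star}{\cdot}\g_{10}$.

\begin{lm}\label{lm:adapted}
Adapted systems exist. For any adapted system, $I=(F_1,\dots,F_k)$, and
$\nabla F_1(x),\dots,\nabla F_k(x)$ form a basis of $\g^x_{11}=\ah$ for every regular
$x\in\ce$.
\end{lm}

\begin{proof}
Let $x\in\ce$ be regular. By (S3), the gradients at $x$ of any system of basic
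invariants form a basis of $\de=\ce\oplus\ah$. Since $\sigma_2$ acts on the graded
algebra $A$, we can choose each basic invariant to be even or odd under $\sigma_2$.
The even ones have gradient in $\ce$. The odd ones lie in $I$ and have gradient in
$\ah$. So exactly $k$ of them are odd, and we obtain an adapted system.

For any adapted system, the first $k$ gradients lie in $\ah$, so they form a basis of
$\ah$. The others project to a basis of $\ce$. Thus $F_{k+1},\dots,F_m$ remain
algebraically independent on $\ce$, which gives $I=(F_1,\dots,F_k)$.
\end{proof}

Fix an adapted system. The next proof borrows two classical devices. One is the
folding of a root system by an automorphism \cite{St}. The other is the way principal
$\tri$-triples produce regular elements in \cite{KR}.

\begin{prop}\label{prop:key}
The set $Z$ of points of $\g_{10}$ at which $\nabla F_1,\dots,\nabla F_k$ are linearly
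dependent contains no hypersurface of $\g_{10}$.
\end{prop}

\begin{proof}
The set $Z$ is a closed cone, and it has no regular elements by (S3). Suppose that it
has an irreducible component $D$ of codimension one. Then $0\in D$. So $D\cap\ce$ has
codimension at most one in $\ce$, and it is covered by the hyperplanes
$\ce\cap\ker\beta$, $\beta\in\Phi$. Hence $D$ contains one of them, say $H$. Choose
$s\in H$ lying on none of the others, and consider the root system
$\Psi=\{\beta\in\Phi\mid\beta(s)=0\}$.

For $\beta\in\Psi$, the form $\beta+\sigma_2\beta$ is nonzero by \eqref{eq:R}, and it
vanishes on the hyperplane $H\oplus\ah$ of $\de$. So all these sums lie on one line in
$\mathbb Q\Phi$. The roots whose sums lie on a chosen half-line form a
$\sigma_2$-stable positive system in $\Psi$. Thus $\sigma_2$ permutes the simple
roots. Two different orbits of simple roots would give non-proportional sums.
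Therefore the simple roots of $\Psi$ form a single orbit $\{\alpha,\sigma_2\alpha\}$.

\smallskip
\emph{Case 1: $\sigma_2\alpha=\alpha$.} Then $\alpha$ vanishes on $\ah$, so $W_s$
fixes $\ah$ pointwise. Given $a\in\ah$, take a polynomial $\varphi$ on $\de$ whose
gradient is $a$ at $s$ and $0$ at the other points of $W{\cdot}s$. The $W$-invariant
$|W_s|^{-1}\sum_{w\in W}\varphi\circ w$ has gradient $a$ at $s$. By (S2), it extends
to $F\in A$, and $\nabla F(s)=a$. The odd part $(F-F\circ\sigma_2)/2$ also has
gradient $a$ at $s$, and it lies in $I=(F_1,\dots,F_k)$. Since
$F_1(s)=\dots=F_k(s)=0$, the vector $a$ is a linear combination of
$\nabla F_1(s),\dots,\nabla F_k(s)$. As $\dim\ah=k$, these gradients are independent.
This contradicts $s\in Z$.

\smallskip
\emph{Case 2: $\sigma_2\alpha\ne\alpha$.} If $v\ne 0$ is a root vector for $\alpha$,
then $v+\sigma_2v$ is a nonzero vector of $\ce$-weight $\lambda=\alpha|_\ce$ in
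$\g_{00}\oplus\g_{10}$. Apply (S4) to this algebra and to $\lambda$. We get an
$\tri$-triple $\{e,h,f\}\subset\g^s$ with $h\in\ce$, and a plane
\[
   \Pi=\langle h,\,e+f\rangle\subset\g_{10}.
\]
Both simple roots of $\Psi$ take the value $2$ at $h$. So every root in $\Psi$ takes a
nonzero even value at $h$. Consequently, $\g^s$ is a direct sum of $\dim\z_\g(\de)$
simple $\tri$-modules of odd dimension. A nonzero element $u$ of $\tri$ is conjugate
to $e$ or to a multiple of $h$, so it has a one-dimensional kernel in each of these
modules.

For $u\in\Pi$, the operator $\ad(s+u)$ preserves both summands of
$\g=\g^s\oplus[\g,s]$. It equals $\ad u$ on the first. It is invertible on the second
for all $u$ in a Zariski neighbourhood of $0$. For nonzero $u$ in this neighbourhood
we obtain $\dim\g^{s+u}=\dim\z_\g(\de)$, so $s+u$ is regular. Thus $s$ is an isolated
point of $D\cap(s+\Pi)$. This is impossible, because $D$ is given by one equation and
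$s+\Pi$ is a plane.
\end{proof}

\begin{thm}\label{thm:main}
Assume \eqref{eq:R}, and let $F_1,\dots,F_m$ be any adapted system. Then
$F_1^\bullet,\dots,F_k^\bullet$ are algebraically independent over\/ $\bbk(\g_{10})$, and
\begin{itemize}
\item[\sf (i)] $\bbk(V)^N=\bbk(\g_{10})(F_1^\bullet,\dots,F_k^\bullet)$;
\item[\sf (ii)] $\bbk[V]^N=\bbk[\g_{10}][F_1^\bullet,\dots,F_k^\bullet]$;
\item[\sf (iii)] $\bbk[V]^K=\bbk[\g_{10}]^{G_{00}}[F_1^\bullet,\dots,F_k^\bullet]$.
\end{itemize}
In particular, $\bbk[V]^N$ and\/ $\bbk[V]^K$ are polynomial algebras.
\end{thm}

\begin{proof}
For $i\le k$, the polynomial $F_i$ vanishes on $\g_{10}$, while its gradient is not
identically zero there. So Taylor's formula gives
\[
   F_i^\bullet(x,y)=\kappa(\nabla F_i(x),y).
\]
This function is $G_{00}$-invariant, and it is $N$-invariant by \eqref{eq:inv}. Write
$\ell=(F_1^\bullet,\dots,F_k^\bullet)$ and $L=\bbk(\g_{10})$.

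(i) By Lemma~\ref{lm:adapted} and the density of $G_{00}{\cdot}\ce$, the vectors
$\nabla F_1(x),\dots,\nabla F_k(x)$ form a basis of $\g_{11}^x$ for generic
$x\in\g_{10}$. The orthogonal complement of $\g^x_{11}$ in $\g_{11}$ is $[\g_{01},x]$.
Hence, for such $x$, the $N$-orbits in $\{x\}\times\g_{11}$ are the fibres of the
linear map $\ell(x,\cdot)$.

Choose linear forms $z=(z_1,\dots,z_r)$ on $\g_{11}$ that complete $\ell$ to a basis of
the $L$-space $L\otimes\g_{11}^*$. Then $\ell,z$ are algebraically independent over
$L$, and $\bbk[V]\subset L[\ell,z]$. By the description of the orbits, an element of
$\bbk(V)=L(\ell,z)$ is $N$-invariant exactly when it does not depend on $z$. Thus
$\bbk(V)^N=L(\ell)$ and $\bbk[V]^N\subset L[\ell]$.

(ii) It remains to cancel denominators, which is a standard step (compare
\cite[Theorem~3.3(ii)]{PY}). Given $\psi\in\bbk[V]^N$, write
\[
   q(x)\,\psi(x,y)=P(x,\ell(x,y)),\qquad P\in\bbk[\g_{10}][t_1,\dots,t_k],
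\]
with $0\ne q\in\bbk[\g_{10}]$ of least possible degree. Suppose that $q$ has an
irreducible factor $p$. By Proposition~\ref{prop:key}, the map
$\ell(x,\cdot):\g_{11}\to\bbk^k$ is onto for a generic point $x$ of the hypersurface
$\{p=0\}$. At such a point $P(x,\cdot)=0$. Hence $p$ divides all coefficients of $P$
and can be cancelled, contrary to the choice of $q$. So $q$ is constant.

(iii) Take $G_{00}$-invariants in (ii), coefficient by coefficient. The algebra
$\bbk[\g_{10}]^{G_{00}}$ is polynomial by (S2).
\end{proof}

\begin{cor}[{cf.\ \cite[Theorems~4.5 and~4.9]{P}}]\label{cor:k=0}
If $\ce$ is a \CSS\ of $\g_{1\star}$, then $\bbk[V]^N=\bbk[\g_{10}]$,
$\bbk[V]^K=\bbk[\g_{10}]^{G_{00}}$, and\/ $\bbk[V]$ is free over\/ $\bbk[V]^K$.
\end{cor}

\begin{proof}
This is the case $k=0$. Freeness follows from (S2), because
$\bbk[V]=\bbk[\g_{10}]\otimes\bbk[\g_{11}]$.
\end{proof}

\section{Observations and an open problem}
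\label{sect5}

\subsection{}
Permuting $\sigma_1,\sigma_2,\sigma_3$ gives six degenerated isotropy representations,
and the results above apply to each of them. In particular, Corollary~\ref{cor:k=0}
applies to every coincidence listed in Theorem~\ref{thm:css}.

\subsection{}
In \cite[Example~5.7]{P}, condition \eqref{eq:R} is established uniformly for the
canonical decompositions. The nilpotent hypothesis is then checked separately for
$\mathfrak{sl}_{2n+1}$, $\mathfrak{sl}_{2n}$, $\mathfrak{so}_{4n+2}$, and
$\mathbf E_6$. By Theorem~\ref{thm:main}, these four checks can be omitted.

\subsection{}
Panyushev asks in \cite[Remark~5.5(1)]{P} whether \eqref{eq:R} forces
$dF_1,\dots,dF_k$ to be linearly independent at a $G_{00}$-regular nilpotent element.
Proposition~\ref{prop:key} gives independence outside codimension two, which is all
that the description of the invariants requires. It does not decide the question about
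the nilpotent element itself.

\end{document}
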